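# Tournament Fixing below 2ⁿ, with a tight bound for the in-degree

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and new results

In Tournament Fixing (TFP) we are given a tournament $D$ on a set $V$ of $n$ players, where $n$ is a power of two, and a favorite $v^*$. The question is whether some seeding of a balanced knockout tournament makes $v^*$ win. Let $k$ and $\ell$ be the in-degree and out-degree of $v^*$.

The notation $O^*$ hides factors polynomial in $n$, and $\log$ has base 2. A *randomized* algorithm never accepts a no-instance and accepts a yes-instance with probability at least $1/2$.

**Best previous results.**

- Aziz et al. [2] proved that TFP is NP-complete.
- The fastest exact algorithm takes time $O^*(2^n)$. It is due to Kim and Vassilevska Williams [7]. Gupta, Roy, Saurabh and Zehavi [6] achieved this time in polynomial space.
- The source paper, by Liu, Peng, Wang and Xiao [9], solves TFP in randomized time $O^*((2e)^{k2^k-k})$ and deterministic time $O^*((2e)^{(1+o(1))k2^k})$. It gives no lower bound in terms of $k$ and asks for a better dependence on $k$. It also gives an $O^*(2^{2^\ell})$ algorithm.

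I know of no later improvement of these bounds, although I could not search the literature. This paper improves the running time for all three parameters $k$, $\ell$ and $n$.

**Theorem 1.** There is an absolute constant $\varepsilon>0$ such that TFP can be solved in randomized time
$$O^*\big((2-\varepsilon)^{2^{k-1}}\big).$$
It can also be solved in deterministic time $O^*(5.44^{2^{k-1}})$.

**Theorem 2.** TFP can be solved in deterministic time $O((2-10^{-12})^n)$, and hence in time $O^*((2-10^{-12})^{2^\ell})$.

**Theorem 3.** A TFP instance with $N$ players can be transformed in polynomial time into an equivalent instance with $4N$ players and in-degree $k=\log N+1$. Consequently:

1. Under the Exponential Time Hypothesis (ETH), TFP has no $O^*(2^{o(2^k)})$ algorithm.
2. For any $c>1$, an $O^*(c^{2^{k-1}})$ algorithm gives an $O^*(c^n)$ algorithm.

Thus, under ETH, the optimal dependence on the in-degree is $2^{\Theta(2^k)}$. By item 2, the first bound in Theorem 1 requires breaking the $2^n$ barrier for general TFP. The amounts by which the bases fall below 2 are tiny and not optimized, and the algorithms use exponential space.

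## 2. Tools

Write $u\to v$ if $u$ beats $v$. A *bracket of rank $r$* is a complete binary tree whose $2^r$ leaves are distinct players. Its internal nodes are matches. A player *wins a set* $X$ if it wins some bracket with player set $X$. Let $\mathcal W_r(u)$ be the family of $2^r$-element sets won by $u$.

The binomial tree $\mathsf T_r$ is the rooted tree whose root has child subtrees $\mathsf T_0,\dots,\mathsf T_{r-1}$. Drawing an arc from the winner to the loser of each match identifies rank-$r$ brackets won by $u$ with copies of $\mathsf T_r$ in $D$ rooted at $u$ [12].

We use three elementary facts.

- **(F1)** For $|X|\ge2$, a player wins $X$ if and only if it wins some $W\subseteq X$ of size $|X|/2$ that has a perfect matching of arcs from $W$ to $X\setminus W$.
- **(F2)** Every bracket consisting of $u$ and players beaten by $u$ is won by $u$.
- **(F3)** Every nonempty set $X$ contains a player beating at least $(|X|-1)/2$ members of $X$, and a player beating at most that many.

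We also use $\binom m{\le j}\le(em/j)^j$, and $\binom m{\le\alpha m}\le2^{h(\alpha)m}$ for $\alpha\le1/2$, where $h$ is binary entropy.

### Convolution on small families

Put $(f*g)(X)=\sum_{Y\subseteq X}f(Y)g(X\setminus Y)$. For set families, let $\mathcal F\sqcup\mathcal G$ consist of all unions of disjoint sets $F\in\mathcal F$ and $G\in\mathcal G$.

**Lemma 4** (trimmed subset convolution [4]). Let $\mathcal D$ be a listed, down-closed family on a ground set of size at most $n$. The restriction of $f*g$ to $\mathcal D$ can be computed with $O^*(|\mathcal D|)$ ring operations, and that of $\mathcal F\sqcup\mathcal G$ in time $O^*(|\mathcal D|)$. If $\mathcal D\subseteq2^V$, all families $\mathcal W_r(u)\cap\mathcal D$ can be computed in time $O^*(|\mathcal D|)$.

*Proof.* The transform $\zeta f(X)=\sum_{Y\subseteq X}f(Y)$ and its inverse can be computed one coordinate at a time without leaving $\mathcal D$. If $f_i$ is the restriction of $f$ to $i$-element sets, then
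$$(f*g)(X)=\sum_i\zeta^{-1}(\zeta f_i\cdot\zeta g_{|X|-i})(X).$$
For $\sqcup$, apply this to indicator functions over the integers. Finally, $\mathcal W_{r+1}(u)=\bigcup_{v:u\to v}\big(\mathcal W_r(u)\sqcup\mathcal W_r(v)\big)$. ∎

Let $U$ be a ground set of size $m$, and let $Q\subseteq U$. A set $X\subseteq U$ of size $m/2$ is *$\eta$-biased by $Q$* if $\big||X\cap Q|-|Q|/2\big|\ge\eta m$. In that case both $X$ and $U\setminus X$ belong to the down-closed family
$$\mathcal D(Q,\eta)=\Big\{Y\subseteq U:\ |Y\cap Q|\le\tfrac{|Q|}2-\eta m\ \text{ or }\ |Y\setminus Q|\le\tfrac{|U\setminus Q|}2-\eta m\Big\}.$$
This family can be listed with polynomial overhead. Hoeffding's inequality gives
$$|\mathcal D(Q,\eta)|\le2\cdot2^m e^{-2\eta^2m}.\tag{1}$$

### Embedding forests

A *pattern* is a rooted forest, directed away from its roots, with a list of allowed players at each node. A *homomorphism* maps nodes to allowed players and arcs to arcs. An *embedding* is an injective homomorphism.

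Part (a) of the next lemma is standard [3, 5, 8, 10]. Part (b) combines its proof with (1).

**Lemma 5.**

(a) Whether an $m$-node pattern has an embedding can be decided in randomized time $O^*(2^m)$, and in deterministic time $O^*((2e)^{m+o(m)})$.

(b) Let $a\in V$, $Q\subseteq V$, $m=2^r\ge2$ and $\eta>0$. In randomized time $O^*(2^me^{-2\eta^2m})$ one can decide whether $a$ wins a rank-$r$ bracket in which the numbers of $Q$-players in the two halves differ by at least $2\eta m$.

*Proof.* Assume $m\le n$, and work in characteristic 2 with indeterminates $x_{p,v}$ and $y_{v,i}$. For a pattern $F$ and $I\subseteq[m]$, put
$$P_F(I)=\sum_\phi\sum_\lambda\prod_{p\in V(F)}x_{p,\phi(p)}\,y_{\phi(p),\lambda(p)},$$
where $\phi$ ranges over homomorphisms and $\lambda$ over bijections $V(F)\to I$. If $F$ is a tree, let $P_{F,u}$ be the part of this sum in which the root maps to $u$.

For a forest, $P_F$ is the convolution of the functions of its components. Consider a tree with root $p$ and child subtrees $F_j$, and let $u$ be allowed at $p$. Then $P_{F,u}$ is the convolution of the functions $\sum_{v:u\to v}P_{F_j,v}$ and the function $\{i\}\mapsto x_{p,u}y_{u,i}$ supported on singletons. By Lemma 4, once field elements are substituted for the indeterminates, all these functions can be evaluated on a down-closed family $\mathcal D$ with $O^*(|\mathcal D|)$ field operations.

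(a) In characteristic 2,
$$P_F([m])=\sum_\phi\Big(\prod_px_{p,\phi(p)}\Big)\det\big(y_{\phi(p),i}\big)_{p,i}.\tag{2}$$
Different maps $\phi$ give different $x$-monomials, and the determinant is nonzero exactly when $\phi$ is injective. So (2) is nonzero exactly when an embedding exists. It has degree $2m$. Evaluate it at a random point over a field of size between $4m$ and $8m$, and apply the Schwartz–Zippel lemma.

For the deterministic bound, use a perfect hash family of $e^{m+o(m)}\log n$ colorings $V\to[m]$ [10]. For each coloring, the same recursion with $\sqcup$ computes the color sets of colorful embeddings in time $O^*(2^m)$.

(b) View $\mathsf T_r$ as two copies $F_1,F_2$ of $\mathsf T_{r-1}$, with an arc from the first root to the second. Try all $q_1,q_2\in\{0,\dots,m/2\}$ with $|q_1-q_2|\ge2\eta m$, and put $q=q_1+q_2$. Set $y_{v,i}=0$ whenever exactly one of the conditions $v\in Q$ and $i\le q$ holds. Consider
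$$\sum_{\substack{|I|=m/2\\|I\cap[q]|=q_1}}P_{F_1,a}(I)\sum_{v:a\to v}P_{F_2,v}([m]\setminus I).$$
This equals the sum (2) restricted to homomorphisms that send the root to $a$ and exactly $q_j$ nodes of $F_j$ into $Q$, for $j=1,2$. For an injective map of this kind, the matrix consists of two generic square blocks, so its determinant is still nonzero.

Every $I$ in the sum is $\eta$-biased by $[q]$. It therefore suffices to evaluate on $\mathcal D([q],\eta)$, and (1) gives the time bound. ∎

## 3. Below 2ⁿ: proof of Theorem 2

We show that the first round of a winning bracket can either be rearranged in many ways or is partly predictable. Playing many solutions against imbalance is in the spirit of Nederlof's set cover algorithm [11]. We need the following published result.

**Alon's theorem [1].** Every digraph without parallel arcs and with minimum out-degree at least $64j$ contains $j$ vertex-disjoint directed cycles. Cycles of length two are allowed.

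Fix
$$\delta=2^{-11},\qquad t=1/\delta,\qquad\eta=\delta/512=2^{-20}.$$
We may assume $n\ge2^{30}$, since smaller instances take constant time.

### 3.1 A first round that respects a known bisection

**Lemma 6.** Given a partition $V=Z\cup Z'$ into equal halves, one can decide in time $O(2^{0.906n})$ whether $v^*$ wins a bracket on $V$ in which no first-round match crosses the partition.

*Proof.* Let $\mathcal F$ be the family of $n/4$-element sets won by $v^*$. Let $\mathcal G$ be the family of $n/4$-element sets won by some player whom $v^*$ beats. By Lemma 4, both can be computed in time $O^*(2^{h(1/4)n})$.

Let $\mathcal L(Z)$ consist of the $n/4$-element sets $L\subseteq Z$ that admit a perfect matching from $Z\setminus L$ to $L$. Define $\mathcal L(Z')$ likewise. These families can be computed in time $O^*(2^{n/2})$.

By (F1), the required bracket exists if and only if there are disjoint $F\in\mathcal F$ and $G\in\mathcal G$ with
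$$Z\setminus(F\cup G)\in\mathcal L(Z),\qquad Z'\setminus(F\cup G)\in\mathcal L(Z').$$
Such sets satisfy $|F\cap Z'|=n/4-|F\cap Z|=|G\cap Z|$. By also running the algorithm with $Z$ and $Z'$ exchanged, we may assume that this number is at most $n/8$.

For all $X\subseteq Z'$ and $Y\subseteq Z$ of size at most $n/8$, compute
$$\mathcal P_X=\{F\cap Z:F\in\mathcal F,\ F\cap Z'=X\}\sqcup\mathcal L(Z),$$
$$\mathcal P'_Y=\{G\cap Z':G\in\mathcal G,\ G\cap Z=Y\}\sqcup\mathcal L(Z').$$
Each of these families takes time $O^*(2^{n/2})$. Suitable $F,G$ exist exactly when some pair $X,Y$ satisfies $Z\setminus Y\in\mathcal P_X$ and $Z'\setminus X\in\mathcal P'_Y$.

The total time is $O^*(2^{(1+h(1/4))n/2}+2^{h(1/4)n})$, and $h(1/4)<0.8113$. ∎

### 3.2 The algorithm

Identify $V$ with $\mathbb F_2^{\log n}$, and put $Q_y=\{v:y\cdot v=0\}$ for each vector $y$. Let $s=\lceil\delta^{-2}\ln n\rceil$. For a sequence $R\in V^s$, put
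$$Y_R=\{u:u\text{ beats at most }7\delta s\text{ entries of }R\}.$$
There are $2^{O(\log^2n)}$ such sequences. The algorithm accepts if any of the following tests succeeds.

**Test 1.** Try every $y$ and every sequence of distinct players $u_1,\dots,u_t$ forming a set won by $v^*$. With $\rho=\log(n/t)$, compute the restrictions to $\mathcal D(Q_y,\eta)$ of
$$\mathcal W_\rho(u_1)\sqcup\dots\sqcup\mathcal W_\rho(u_{t/2})\quad\text{and}\quad\mathcal W_\rho(u_{t/2+1})\sqcup\dots\sqcup\mathcal W_\rho(u_t).$$
Succeed if a member of the first has its complement in the second.

**Test 2.** For every $R$, compute the $n/2$-element sets $W\in\mathcal D(Y_R,\delta)$ won by $v^*$. Succeed if one of them has a perfect matching to $V\setminus W$.

**Test 3.** For every $R$ and every $n/2$-element set $Z$ with $|Z\triangle Y_R|\le12\delta n$, apply Lemma 6.

Each test succeeds only on yes-instances. By Lemma 4 and (1), Tests 1 and 2 take time $2^{n+o(n)}e^{-2\eta^2n}$. Since $h(12\delta)<h(0.01)<0.081$, Test 3 takes time $O(2^{0.99n})$. As $2\exp(-2^{-39})<2-10^{-12}$, the total time is as claimed.

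### 3.3 Some test succeeds on every yes-instance

Fix a winning bracket. Let its first-round matches be $w_i\to l_i$ for $i\in[n/2]$. Call its $t$ sub-brackets of size $\delta n$ *blocks*. Define a digraph $H$ on $[n/2]$ with an arc $(i,j)$ whenever $w_i\to l_j$ and matches $i,j$ lie in different blocks.

To *rotate* a directed cycle of $H$, let $w_i$ play $l_j$ for each arc $(i,j)$ of the cycle. All first-round winners stay in place, so all later rounds are unchanged. Disjoint cycles can be rotated independently.

**Case 1: some nonempty induced subdigraph of $H$ has minimum out-degree at least $\delta n$.**

By Alon's theorem, $H$ has $\delta n/64$ disjoint cycles. Choose $t/2$ blocks uniformly at random. Any two blocks are separated with probability at least $1/2$. Hence, for some choice, at least $\delta n/128$ of the cycles meet both a chosen and an unchosen block. Keep only these cycles, and let $S$ be the set of players in the chosen blocks.

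Rotating a kept cycle $\Gamma$ adds to the indicator vector of $S$ a nonzero vector $z_\Gamma\in\{-1,0,1\}^V$ with coordinate sum zero.

Let $\chi_y(v)=(-1)^{y\cdot v}$, with $y$ uniformly random. If $z_\Gamma$ has $d\ge1$ nonzero coordinates, orthogonality of characters gives $\mathbb E\langle\chi_y,z_\Gamma\rangle^2=d$. Since $|\langle\chi_y,z_\Gamma\rangle|\le d$, it follows that $\mathbb E|\langle\chi_y,z_\Gamma\rangle|\ge1$. Also $\langle\chi_y,z_\Gamma\rangle=2\langle\mathbf 1_{Q_y},z_\Gamma\rangle$. So some $y$ satisfies
$$\sum_\Gamma|\langle\mathbf 1_{Q_y},z_\Gamma\rangle|\ge\delta n/256.$$

Rotate either all cycles with positive inner product or all cycles with negative inner product. The two resulting values of $|S\cap Q_y|$ differ by at least $\delta n/256=2\eta n$. In one of these two winning brackets, $S$ is therefore $\eta$-biased by $Q_y$. Test 1 succeeds when the $u_i$ are the block winners, with those of the chosen blocks listed first.

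**Case 2: there is no such subdigraph.**

Repeatedly delete from $H$ a vertex of current out-degree less than $\delta n$, until a set $J$ of $n/4$ vertices has been deleted. Put
$$K=\{l_j:j\notin J\},\qquad Z=\{w_i,l_i:i\in J\}.$$
Then $|K|=n/4$ and $|Z|=n/2$, and no first-round match crosses between $Z$ and its complement.

A block contains $\delta n/2$ first-round matches. So for $i\in J$, the player $w_i$ beats at most $\delta n+\delta n/2=6\delta|K|$ members of $K$.

Choose $R\in K^s$ uniformly at random. By Hoeffding's inequality, with probability at least $1-2ne^{-2\delta^2s}>0$, every player beats fractions of $R$ and of $K$ that differ by at most $\delta$. Fix such an $R$ and write $Y=Y_R$. Then:

- $w_i\in Y$ for all $i\in J$.
- Every member of $Y$ beats at most $8\delta|K|=2\delta n$ members of $K$. By (F3), $|Y\cap K|\le4\delta n+1\le5\delta n$.

Let $W$ be the set of all first-round winners. If $W$ is $\delta$-biased by $Y$, then Test 2 succeeds. Otherwise $|Y\cap W|-|Y\setminus W|<2\delta n$. Put
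$$p=|\{j\notin J:w_j\in Y\}|,\qquad q=|\{i\in J:l_i\notin Y\}|.$$
We have $|Y\cap W|=n/4+p$ and $|Y\setminus W|=n/4-q+|Y\cap K|$. Hence $p+q<2\delta n+|Y\cap K|$, and
$$|Y\triangle Z|=p+q+|Y\cap K|<12\delta n.$$
So Test 3 succeeds.

This proves the bound in $n$. For the out-degree bound, argue as in [9]: reject if $\ell<\log n$, and otherwise $n\le2^\ell$. ∎

## 4. Winning a bracket on a subset of the players

The problem **Sub-bracket** asks, given a tournament on any number $n$ of players, a player $a$ and $N=2^r$, whether $a$ wins some set of $N$ players.

**Proposition 7.** For some absolute $\varepsilon_1>0$, Sub-bracket can be solved in randomized time $O^*((2-\varepsilon_1)^N)$.

We may assume that $N$ exceeds any fixed constant, by Lemma 5(a). We first treat the case $n=O(N)$.

**Lemma 8.** For every sufficiently large integer constant $C$, instances with $n\le CN$ can be solved in randomized time $O(2^{(1-C^{-5})N})$.

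*Proof.* Put $\gamma=C^{-2}$. Let $\mathcal Y$ be the family of common out-neighborhoods of sets of at most $\log n+1$ players, where the empty set contributes $V$. Then $|\mathcal Y|=2^{o(N)}$. Run three procedures.

1. Choose $Q\subseteq V$ uniformly at random and apply Lemma 5(b) with $m=N$ and $\eta=\gamma/8$. Do this three times independently.
2. Try every $Y\in\mathcal Y$ and every $Y'$ with $|Y'\triangle Y|\le2\gamma N$ and $|Y'|\le(1-1/C)N$. Use Lemma 4 to list the $N/2$-element sets $W\subseteq Y'$ won by $a$. Accept if some such $W$ can be matched by arcs into $V\setminus W$.
3. Try every $Y\in\mathcal Y$ and every $N$-element set $X\ni a$ with $|X\triangle Y|\le2N/C$. Use Theorem 2 to test whether $a$ wins $X$.

No procedure accepts a no-instance. Their running times are $2^{\alpha N+o(N)}$, where $\alpha$ is at most, respectively,
$$1-\frac{C^{-4}}{32},\qquad1-\frac1C+O\Big(\frac{\log C}{C^2}\Big),\qquad\log(2-10^{-12})+O\Big(\frac{\log C}C\Big).$$
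For large $C$, each is smaller than $1-C^{-5}$.

Now suppose $a$ wins a bracket on an $N$-element set $X$. Let $W$ be its first-round winners and put $U=V\setminus X$. Take a maximum matching of arcs from $W$ to $U$.

*Suppose the matching has at least $\gamma N$ arcs.* For each matching arc $w\to u$, we may replace the first-round opponent of $w$ by $u$. These replacements can be made independently, and $a$ still wins.

With probability at least $1/2$, at least $\gamma N/2$ of the replacements exchange a $Q$-player and a non-$Q$-player. Each of these changes the difference between the numbers of $Q$-players in the two halves by $+1$ or $-1$. The largest and smallest attainable differences are then at least $\gamma N/2$ apart, so one has absolute value at least $\gamma N/4$. Procedure 1 therefore accepts with probability at least $1-(3/4)^3>1/2$.

*Suppose the matching has fewer than $\gamma N$ arcs.* Let $W_0\subseteq W$ and $U_0\subseteq U$ be its endpoints. By maximality, every member of $U\setminus U_0$ beats every member of $W\setminus W_0$.

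Starting with $U\setminus U_0$, repeatedly choose a member that beats fewer than half of the current set, and keep only the players it beats. This is possible by (F3), and the set becomes empty within $\log n+1$ steps. The common out-neighborhood $Y\in\mathcal Y$ of the chosen players satisfies
$$W\setminus W_0\subseteq Y\subseteq X\cup U_0.$$
Thus $Y'=(Y\cup W_0)\setminus U_0$ satisfies $W\subseteq Y'\subseteq X$ and $|Y'\triangle Y|\le2\gamma N$.

If $|Y'|\le(1-1/C)N$, Procedure 2 accepts. Otherwise $|X\triangle Y|\le N/C+2\gamma N\le2N/C$, and Procedure 3 accepts. ∎

*Proof of Proposition 7.* Call a player of the input tournament $D$ *weak* if its out-degree in $D$ is less than $N$, and *strong* otherwise. By (F3), there are fewer than $2N$ weak players. If $a$ is strong, accept by (F2). So assume $a$ is weak.

A *stub* is an embedding of a subtree of $\mathsf T_r$ containing the root, such that:

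- the root maps to $a$;
- a node mapped to a weak player keeps all its children;
- a node mapped to a strong player keeps none.

Every solution contains a stub. Conversely, every stub extends to a solution. Indeed, treat its strong players one at a time. If one needs $d$ descendants, at most $N-d$ players are in use, so it beats $d$ unused players. Fact (F2) then supplies its subtree.

Fix a large integer constant $c$. Enumerate all sequences $(U_j)_{c<j\le r}$ of sets of weak players with $|U_j|\le N/2^j$. Their number is at most
$$\prod_{j>c}(e2^{j+1})^{N/2^j}\le2^{(c+5)2^{-c}N}.$$
For each sequence put $\kappa(u)=c+|\{j:u\in U_j\}|$. Form a bipartite graph with $\kappa(u)$ copies of each weak player $u$, each adjacent to the strong players beaten by $u$. Compute a maximum matching $M$, and let $K$ be the set of strong players it covers. Then $|K|\le\sum_u\kappa(u)\le(2c+1)N$.

We use a standard property of maximum matchings: *every set of copies that can be matched can be matched into $K$.* To see this, choose a matching $M'$ of that set that shares as many edges as possible with $M$. Suppose it covers a strong player outside $K$. The path of $M\triangle M'$ starting there must end with an $M$-edge, since otherwise it would augment $M$. Switching $M'$ along this path matches the same copies and shares more edges with $M$, a contradiction.

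Let $D'$ consist of the subtournament on the weak players and $K$, together with $N$ new players. The new players lose to all of $K$ and beat all weak players. Arcs among them are arbitrary. Then $D'$ has at most $(2c+4)N$ players. Apply Lemma 8 to $(D',a,N)$, and accept if any of these calls accepts.

In a solution in $D'$, every new player has an ancestor in $K$. Deleting all proper descendants of players in $K$ therefore gives a stub in $D$.

Conversely, take a stub in $D$. Let $U_j$ consist of its weak players with at least $j$ children. This sequence is enumerated, because $\mathsf T_r$ has exactly $N/2^j$ nodes with at least $j$ children. Each weak player $u$ has at most $\kappa(u)$ children in the stub. By the matching property, its strong players can be replaced by distinct members of $K$. The new players then complete it to a solution in $D'$.

The total time is $O^*(2^{\alpha N})$ with $\alpha=1-(2c+4)^{-5}+(c+5)2^{-c}$. For large $c$ we have $\alpha<1$. ∎

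## 5. The in-degree: proof of Theorem 1

Let $A$ be the set of players beaten by $v^*$, and let $B$ be the set of the $k$ players who beat $v^*$. A bracket is *safe* if it avoids $v^*$ and its winner lies in $A$. A *cover* is a family of disjoint safe brackets that together contain $B$.

Covers are a variable-size version of the winning-witness forests of [9]. Lemma 10 below refines the rescheduling argument of that paper.

### 5.1 Small covers

**Lemma 9.** The instance is a yes-instance if and only if a cover exists.

*Proof.* In a winning bracket, the losing sides of the matches of $v^*$ form a cover.

Conversely, given a cover, add every unused player as a rank-0 bracket, and repeatedly join two brackets of equal size. All winners stay in $A\cup\{v^*\}$, so $v^*$ never loses. At the end the sizes are distinct powers of two with sum $n$. Hence only one bracket remains. ∎

**Lemma 10.** Let $T$ be a rank-$r$ bracket with some matches marked, and let $0\le s\le r$. Suppose every root-to-leaf path contains at most $s$ marked matches. Then the players of $T$ can be partitioned into

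- one rank-$s$ bracket with the same winner as $T$, and
- sub-brackets of $T$, each of which is the losing side of an unmarked match.

*Proof.* Use induction on $r$. If $s=r$, take $T$ itself. Suppose $s<r$. If the final is unmarked, split off its losing half and apply induction to its winning half with the same $s$. If the final is marked, apply induction to both halves with $s-1$, and join the two resulting brackets of rank $s-1$. ∎

A *spine* of a bracket is a root-to-leaf path on which every match is lost by a member of $B$. A safe bracket is *tight* if it has positive rank and a spine. A tight bracket of rank $r$ contains at least $r$ members of $B$.

Any family of disjoint safe brackets can be *tightened* as follows. If a member of rank $r\ge1$ is not tight, mark the matches lost by $B$-players and apply Lemma 10 with $s=r-1$. All resulting parts are safe and have smaller rank. Repeat as long as possible, and then discard the rank-0 brackets. Tightening introduces no new player, loses no member of $B$, and does not increase the maximum rank.

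If positive integers $r_i$ have sum at most $s$, then
$$\sum_i2^{r_i}\le2^s.\tag{3}$$
If moreover all $r_i\le s-d$, where $1\le d\le s/2$, then
$$\sum_i2^{r_i}\le2^{s-d}+2^d.\tag{4}$$
Both follow by majorization, since the sequence $0,2,4,8,\dots$ is increasing and convex.

The ranks in a tight cover sum to at most $k$. So every yes-instance has a cover with at most $2^k$ players. For $k\le6$ this gives a polynomial algorithm. From now on assume $k\ge7$ and put $N=2^{k-1}$.

### 5.2 Covers of nearly maximum rank

For a yes-instance, let $r$ be the least possible maximum rank of a cover, and fix a tight cover attaining it. Then $r\le k$.

Suppose $r\in\{k-1,k\}$, and let $T$ be the member of rank $r$. If $r=k$, there is no other member. If $r=k-1$, there is at most one other member, and it has rank 1. Since $T$ avoids $v^*$, we have $n\ge2^{r+1}$.

Fix a spine of $T$, and let $b_i$ be the loser of its round-$i$ match. Removing the spine matches splits $T$ into $r+1$ *pieces* of ranks $0,0,1,\dots,r-1$. The winners of the pieces are, in some order, $b_1,\dots,b_r$ and the winner $a$ of $T$.

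**Lemma 11.** Let $1\le i<r$, with $i\ge2$ if $r=k-1$. Then $b_i$ beats at least
$$3\cdot2^{r-1}-2^i-2(k-r)$$
members of $A$.

*Proof.* Mark the matches of $T$ lost by members of $B\setminus\{b_i\}$. There are at most $k-1$ of them.

No root-to-leaf path has $r$ marked matches. This is immediate if $r=k$. If $r=k-1$, such a path would contain every marked match, including the one lost by $b_1$. Its matches would then be those of the spine, one of which is unmarked.

Apply Lemma 10 with $s=r-1$. The only part that can be unsafe is the losing side $T_i$ of the match lost by $b_i$, which has $2^{i-1}$ players. This part must occur, by the minimality of $r$.

Tighten the other parts together with the other member of the cover, if there is one. The resulting ranks are at most $r-1$ and sum to at most $k-1$. By (3) if $r=k$, and by (4) if $r=k-1$, these brackets use at most $2^{r-1}+2(k-r)$ players. Together with $T_i$ they contain $B$. So at least
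$$2^{r+1}-1-2^{i-1}-2^{r-1}-2(k-r)$$
members of $A$ are unused.

If $2^{i-1}$ of these players beat $b_i$, we could join any bracket on them to $T_i$ and obtain a safe bracket of rank $i<r$. This would contradict the minimality of $r$. So at most $2^{i-1}-1$ of them beat $b_i$, and subtracting gives the bound. ∎

### 5.3 The algorithm

A *template* is a forest of binomial trees in which the members of $B$ are assigned to distinct non-root nodes. We regard it as a pattern: each assigned node allows only its assigned player, and every other node has list $A$. An embedding of a template is a cover.

A *schedule* is an ordering $x_0,\dots,x_s$ of some players. It allots rank 0 to $x_0$, and rank $j-1$ to $x_j$ for $j\ge1$. Its *winner* is found by letting $x_0$ play $x_1$, letting the survivor play $x_2$, and so on. Disjoint brackets of the allotted ranks, won by the respective $x_j$, combine into a rank-$s$ bracket with this winner.

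Call $b\in B$ *rich* if it beats at least $2N-k$ members of $A$. The algorithm accepts if any of the following four tests succeeds.

**Test A.** Try every template whose ranks are positive, are at most $k-2$, and sum to at most $k$. Succeed if it has an embedding.

By (4), these templates have at most $N/2+4$ nodes.

**Test B.** Try every template on $\mathsf T_{k-1}$, or on the disjoint union of $\mathsf T_{k-1}$ and $\mathsf T_1$. Try every $b\in B$ that beats at least $N+2$ members of $A$. Try every $j\ge k-6$ such that the node of $b$ has at least $j$ children and its $j$ smallest child subtrees contain no assigned node. Delete these subtrees, and succeed if the remaining pattern has an embedding.

The remaining pattern has at most $N+2-(2^j-1)\le31N/32+3$ nodes. Given an embedding, $b$ beats at least $2^j-1$ unused members of $A$. By (F2), the deleted subtrees can be restored, which gives a cover.

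**Test C.** If all members of $B$ are rich, try every $a\in A$ and every schedule of $B\cup\{a\}$ with winner $a$. Succeed if $a$ wins a bracket of its allotted rank in $D[A]$.

The combined rank-$k$ bracket needs $2N-k$ members of $A$ in total. Hence the brackets of the rich players can be filled greedily using (F2), which gives a cover.

**Test D.** Try every $b\in B$ that loses to at least $2N-k$ members of $A$ and for which all of $B\setminus\{b\}$ is rich. Try every schedule of $B$ with winner $b$. Succeed if $b$ wins a bracket of its allotted rank in $D[A\cup\{b\}]$.

Here greedy filling gives a bracket of rank $k-1$, won by $b$, that consists of $B$ and $N-k$ members of $A$. At least $N$ unused members of $A$ beat $b$. Joining a bracket on $N$ of them gives a cover.

By Lemma 9, no test accepts a no-instance.

**Completeness.** Take a yes-instance, and let $r$ and the tight cover be as in Section 5.2. If $r\le k-2$, Test A succeeds.

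Suppose $r=k-1$. The five largest pieces have rank at least $k-6\ge1$. Discard those won by $a$, $b_r$ or $b_{r-1}$, and any piece containing the single member of $B\setminus\{b_1,\dots,b_r\}$. At least one piece remains. Its winner is some $b_i$ with $2\le i\le r-2$, and its other players lie in $A$. By Lemma 11, $b_i$ beats at least $5N/4-2\ge N+2$ members of $A$. If this piece has rank $j$, its other players form exactly the $j$ smallest child subtrees of $b_i$. So Test B succeeds.

Suppose $r=k$. Every member of $B$ wins a piece, and all other players of $T$ lie in $A$. By Lemma 11, each of $b_1,\dots,b_{k-1}$ beats at least $2N$ members of $A$ and is therefore rich. If $b_k$ is also rich, Test C succeeds.

Otherwise $b_k$ loses to at least $2N-k$ members of $A$, because
$$|A|\ge4N-1-k\ge2(2N-k).$$
The piece of rank $k-1$ is one half of $T$, so its winner is $a$ or $b_k$. Suppose it is $b_k$. Then the other half is safe and consists of $B\setminus\{b_k\}$ and $N-k+1$ members of $A$. Some member of $A$ outside that half beats $b_k$. This gives a cover with ranks $k-1$ and 1, contradicting $r=k$. So the largest piece is won by $a$. The other pieces give a schedule of $B$ with winner $b_k$, and Test D succeeds.

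**Running time.** The tests enumerate $O^*(2^{O(k^2)})=O^*(2^{o(N)})$ choices. By Lemma 5(a), Tests A and B take randomized time $O^*(2^{31N/32})$ per choice. Tests C and D solve Sub-bracket for brackets of at most $N$ players, so Proposition 7 applies. The total is $O^*((2-\varepsilon)^N)$ for an absolute $\varepsilon>0$. On a yes-instance, the call for a correct choice accepts with probability at least $1/2$.

Every call is also an embedding problem with at most $N+3$ nodes. Using the deterministic part of Lemma 5(a) throughout gives time $O^*((2e)^{N+o(N)})$, which is $O^*(5.44^N)$. ∎

## 6. The lower bound: proof of Theorem 3

As in the hardness gadgets of [9], only one arc will enter the in-neighborhood of the favorite. The new point is that logarithmically many in-neighbors suffice to force this arc to be used late.

Let $(D_0,a)$ be a TFP instance on a set $V_0$ of $N=2^p$ players. Add a new favorite $v^*$, a set $B=\{b_0,\dots,b_p\}$, and a set $F$ of $3N-p-2$ fillers. Keep the arcs of $D_0$ and orient the others as follows.

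- The favorite $v^*$ beats all of $V_0\cup F$.
- Every filler beats all of $V_0$. Arcs within $F$ are arbitrary.
- Members of $B$ beat all players outside $B$, except that $a\to b_p$.
- Within $B$, we have $b_{i+1}\to b_i$, and $b_i\to b_j$ whenever $j\ge i+2$.

There are $4N$ players, and $v^*$ has in-degree $k=p+1$.

**Suppose $a$ wins $V_0$.** We build brackets $T_i$ of rank $i$, won by $b_i$ and containing $b_0,\dots,b_i$. Let $T_0$ consist of $b_0$. To obtain $T_{i+1}$, join $T_i$ to a bracket on $b_{i+1}$ and $2^i-1$ unused fillers. This uses $N-p-1\le|F|$ fillers in total. Joining $T_p$ to a bracket on $V_0$ won by $a$ gives a cover. By Lemma 9, $v^*$ can win.

**Suppose $v^*$ wins.** Consider the path from $v^*$ to $b_0$ in the corresponding binomial tree. The only arc entering $B$ is $a\to b_p$, so the path uses this arc and then stays in $B$. An arc inside $B$ lowers the index by at most one. Hence the path has at least $p$ arcs after $b_p$.

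Every player wins more matches than each of its children, so $b_p$ wins at least $p$ matches before losing to $a$. Thus, in the first $p$ rounds, $a$ wins an $N$-player bracket that avoids $b_p$. All players of this bracket are reachable from $a$ within it, and $a\to b_p$ is the only arc leaving $V_0$. Its player set is therefore exactly $V_0$, so $a$ wins $V_0$.

The two instances are thus equivalent. Since $2^{k-1}=N$, item 2 follows.

For item 1, we use the facts recorded in the proof of the out-degree lower bound in [9]. Under ETH, 3-SAT with $q$ variables and at most two occurrences of each literal has no $2^{o(q)}$ algorithm. Aziz et al. [2] reduce this problem in polynomial time to TFP with at most $64q$ players. Composing their reduction with ours gives $2^k=O(q)$, so an $O^*(2^{o(2^k)})$ algorithm would contradict ETH. ∎
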